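# Convergent Asymptotic Expansions of Charlier, Laguerre and Jacobi Polynomials in the Whole Complex Plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We expand the Laguerre polynomials $L_n^{(\alpha)}(nx)$ in Hermite polynomials and the Jacobi polynomials $P_n^{(\alpha,\beta)}(x)$ in Chebyshev polynomials. The series converge for every complex $x\ne0$ and $x\ne\pm1$, respectively. They are uniformly asymptotic as $n\to\infty$ provided that $n^2|x|\to\infty$, respectively $n^2|1-x^2|\to\infty$. For the Charlier polynomials $C_n^a(nx)$ the corresponding condition is $n|x-1|^3\to\infty$, and a convergent Bessel series covers the remaining points. We bound all remainders and show that the three conditions cannot be weakened.

*Mathematics Subject Classification:* 33C45, 41A60, 30E10.

*Keywords & Phrases:* orthogonal polynomials, convergent asymptotic expansions, saddle points, lemniscates, error bounds.

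## 1. Introduction

López and Temme [11] expanded Cauchy integrals with a large parameter by replacing the slowly varying factor of the integrand with its Taylor series at one or two saddle points. This gave convergent series for three families of polynomials, with terms that form asymptotic sequences. The contour has to fit inside a disk or a Cassini oval, which restricts the variable. Their Laguerre theorem requires $x\ge1+\delta$ (a remark extends this to $|x|\ge1+\delta$), and their Jacobi theorem requires $-1<x<1$. Their Charlier series has its asymptotic property for $|x-1|\ge\delta$. The order estimates in [11] concern the terms and not the remainders.

In this paper we remove the Cassini condition by adding interpolation points that are not saddle points. For the Laguerre and Jacobi polynomials one explicit quartic serves for all complex $x$. For each family we bound the remainder after $N$ terms by a constant times $(CN/\Lambda)^{N/2}$, relative to the amplitude of the polynomial. Up to bounded factors,

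$$\Lambda=n\min(|x-1|,|x-1|^3),\qquad \Lambda=n\min(1,|x|^{1/2}),\qquad \Lambda=n\min(1,|1-x^2|^{1/2})$$

for the Charlier, Laguerre and Jacobi polynomials, respectively. The series also converge uniformly in $x$ and $n$ where $\Lambda$ is bounded away from zero. In the last section we show that no approximants of the same kind are asymptotic when $\Lambda$ stays bounded.

Convergent asymptotic series have also been derived from differential equations, in the form of factorial series [3, 4, 6, 12]. Their domains are limited by Stokes curves or adapted to one transition point. The series below have no exceptional curves.

Throughout, $C$ and $c$ are positive constants that may depend on the fixed parameters, but never on $x$, $n$ or $N$. Except in Theorem 3.1 we do not evaluate them.

## 2. A saddle point method without the Cassini condition

We use the classical expansion in powers of a polynomial $T$; see [17, Ch. III] and [10]. Let $\mathcal C$ surround $w$ and the zeros of $T$, within the domain of analyticity of $f$, and put

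$$c_k(w)=\frac1{2\pi i}\int_{\mathcal C}\frac{T(\xi)-T(w)}{\xi-w}\,\frac{f(\xi)\,d\xi}{T(\xi)^{k+1}},\qquad r_N(w)=\frac1{2\pi i}\int_{\mathcal C}\frac{f(\xi)\,d\xi}{(\xi-w)T(\xi)^N}.\tag{2.1}$$

The $c_k$ are polynomials of degree less than $\deg T$. Since $r_0=f$ and $r_k=c_k+Tr_{k+1}$,

$$f=\sum_{k<N}c_kT^k+T^Nr_N.\tag{2.2}$$

The first result shows that the hypotheses on the disk and the oval in [11, Propositions 2.1 and 2.2] can be dropped if $T$ is chosen suitably.

**Proposition 2.1.** *Let $\Gamma$ be a piecewise smooth Jordan curve around $0$, and let $f$ and $g$ be analytic on and inside $\Gamma$. Put $\varphi=g-\log w$ and $M=\max_\Gamma\Re\varphi$. There are a polynomial $T$ and a number $\theta<1$ such that, for all $n,N\ge1$,*

$$\Big|\int_\Gamma fe^{n\varphi}\frac{dw}w-\sum_{k<N}\int_\Gamma c_kT^ke^{n\varphi}\frac{dw}w\Big|\le Ce^{nM}\min(\theta,CN/n)^N .$$

*If the saddle points on $\Gamma$ are simple, the right-hand side may be multiplied by $n^{-1/2}$.*

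*Proof.* Let $K$ be the closed region bounded by $\Gamma$, and let $U$ be a bounded neighbourhood of $K$ in which $f$ and $g$ are analytic. By Hilbert's lemniscate theorem [14, Theorem 5.5.8] there is a polynomial $S$ with $\max_K|S|<1<\inf_{\mathbb C\setminus U}|S|$. Let $V$ be the monic polynomial whose zeros are those of $\varphi'$ on $\Gamma$, with their multiplicities. For large $l$, the polynomial $T=V^2S^l$ satisfies the same inequalities as $S$. Taking $\mathcal C=\{|T|=1\}$, we see that $r_N$ is bounded near $K$, uniformly in $N$.

We use the standard device of moving the contour against the gradient: $W=w-\epsilon\overline{\varphi'(w)}$ for $w\in\Gamma$. For a small fixed $\epsilon$,

$$\Re\varphi(W)\le M-\tfrac12\epsilon|\varphi'(w)|^2,\qquad |T(W)|\le\min(\theta,C|\varphi'(w)|^2).$$

Integrate $T^Nr_Ne^{n\varphi}/w$ along the new contour and use $y^Ne^{-\epsilon ny/4}\le(CN/n)^N$. The remaining integral of $e^{-\epsilon n|\varphi'|^2/4}$ is bounded, and it is $O(n^{-1/2})$ for simple saddle points. $\square$

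In the applications we need an explicit $T$, and estimates that survive when saddle points approach each other or a singularity.

### 2.1. Expansion of a power function

Let $\Re p_0\ge\frac12$. Put $\rho=|p_0|$, $\kappa=\Re p_0/\rho$, and

$$T(s)=(1-2\kappa s+s^2)(1-s/3)^2.\tag{2.3}$$

With $c_k$ and $r_N$ formed for the principal power $f(s)=s^\gamma$, define

$$I_N(p;p_0,\gamma)=\rho^\gamma\sum_{k<N}c_k(p/\rho)\,T(p/\rho)^k.\tag{2.4}$$

This polynomial interpolates $p^\gamma$ at $p_0$, $\overline{p_0}$ and $3\rho$. The cubics $c_k$ are elementary, since (2.1) is a sum of at most three residues. We use (2.4) on the lens

$$\mathcal L(p_0)=\{p:\ |p-1|\le|p_0-1|\min(1,|p|/\rho)\}.$$

Because $|p_0-1|\le\rho$, the lens is convex, and its points satisfy $|p-1|\le|p|\le3\rho$ and $\Re p\ge\frac12$.

**Lemma 2.2.** *For $p\in\mathcal L(p_0)$ and $s=p/\rho$,*

$$|T(s)|\le\exp\big(-(\Re s+|s|^2)/160\big).$$

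*If $\rho\le2$, then also $|T(s)|\le25/27$.*

*Proof.* Put $X=\Re s$, $Y=|s|^2$ and $\eta=1/(2\rho)\le\kappa$. Then

$$|1-2\kappa s+s^2|^2=(1-Y)^2+4(X-\kappa)(X-\kappa Y),\qquad |1-s/3|^2=1-\tfrac23X+\tfrac19Y .$$

On the part of the boundary where $Y\le1$ we have $X=\kappa Y+\eta(1-Y)$, so that $\kappa Y\le X\le\kappa$. Hence

$$|T|\le(1-Y)(1-\tfrac23X+\tfrac19Y)\le e^{-2X/3-8Y/9}.$$

For $\rho\le2$ this is at most $e^{-1/6}<25/27$.

On the rest of the boundary, $Y=1+4\eta d$ with $d=X-\kappa\ge0$. There $|1-2\kappa s+s^2|=2d|p_0-1|/\rho\le2d$, and

$$|T|\le\tfrac29\,d\,\big(10-6\kappa-(6-4\kappa)d\big)\le\frac{(5-3\kappa)^2}{9(3-2\kappa)}\le\frac{25}{27}<e^{-12/160}.$$

Since $X+Y\le12$, both claims hold on the boundary. They extend to the interior because $\log|T|$ and $X+Y$ are subharmonic. $\square$

**Lemma 2.3.** *Let $0<|s|\le4$, $|\arg s|\le3\pi/4$ and $N\ge1$. If $\Re\gamma>-1$ or $|s|\ge\frac18$, then*

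$$|r_N(s)|\le CN^{-\Re\gamma-1}|s|^{-1},$$

*where $C$ depends only on $\gamma$.*

*Proof.* Let $N>|\gamma|+2$ and $h=\min(|s|/2,1/(N+1))$. Deform $\mathcal C$ into the circle $|\xi|=h$ and the two sides of $(-\infty,-h]$. On this path $|\xi-s|\ge|s|/2$. On the circle $|T|^{-N}\le(1-h)^{-4N}\le e^4$, and on the rays $T\ge(1+|\xi|/3)^2$. Thus

$$|r_N(s)|\le\frac C{|s|}\Big(h^{\Re\gamma+1}+\int_h^\infty y^{\Re\gamma}(1+y/3)^{-2N}dy\Big).$$

Either hypothesis now gives the claim, after rescaling $y$ by $N$. For the finitely many smaller $N$, use $r_N=c_N+Tr_{N+1}$; the coefficients of $c_N$ are bounded for $0\le\kappa\le1$. $\square$

### 2.2. An estimate that is uniform in the saddle points

Let $u\ne0$, $\Re u\ge-\frac12$, $\Re v\ge-\frac12$ and $|v|\le1$. Put

$$p=1+uz,\quad q=1+vz,\quad p_0=1+u,\quad q_0=1+v,\quad \rho=|p_0|,$$

$$D=\{z:\ |z|\le\min(1,|p/p_0|,|q/q_0|)\}.$$

The set $D$ is a convex neighbourhood of $0$. Let $e^{\varphi(z)}$ be analytic and non-zero where $zpq\ne0$, and assume the following.

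- **(H1)** $z\varphi'(z)=(z-1)(1+\lambda z)/(pq)$, with $|\lambda|\le1$.
- **(H2)** $\Re\varphi(z)\le\Re\varphi(1)$ on $\partial D$.
- **(H3)** $|z-\bar u/u|\le5|1+\lambda z|$ on $D$, and likewise with $v$ in place of $u$ if $v\ne0$.

Given $\alpha,\beta\in\mathbb C$, fix a half-integer $\mu\le\frac12$ such that

$$\tau=\Re\alpha-\tfrac12\mu-\tfrac14>0.\tag{2.5}$$

By lowering $\mu$ we can make $\tau$ as large as we wish. Put $\gamma=\alpha-\mu$ and $\gamma'=\beta+\frac12$, and note that $\Re\gamma>0$. Define

$$F=\frac1{2\pi i}\int_{\partial D}p^\alpha q^\beta e^{n\varphi}\frac{dz}z,$$

$$S_N=\frac1{2\pi i}\int_{\partial D}p^\mu q^{-1/2}I_N(p;p_0,\gamma)\,I_N(q;q_0,\gamma')\,e^{n\varphi}\frac{dz}z,\tag{2.6}$$

$$\Lambda=\frac n\rho,\qquad E=\frac{\rho^{\Re\alpha}\,|e^{n\varphi(1)}|}{\Lambda^{1/3}+(|1+\lambda|\Lambda)^{1/2}}.$$

**Proposition 2.4.** *For every $n$ we have $S_N\to F$ as $N\to\infty$. If $\Lambda\ge\frac14$, then for all $N\ge1$*

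$$|F-S_N|\le CE\,\min\Big\{(CN/\Lambda)^{N/2},\ N^{-\tau}e^{-N/(320\rho)}\Big\},\tag{2.7}$$

*where $C$ depends only on $\alpha$, $\beta$ and $\mu$.*

*Proof.* Write $s=p/\rho$ and $\tilde s=q/|q_0|$, and use a tilde for the objects of §2.1 that belong to $(q_0,\gamma')$. If $z\in D$, then $p\in\mathcal L(p_0)$ and $q\in\mathcal L(q_0)$. Hence on $\partial D$

$$|uz|\le|p|,\quad |vz|\le|q|,\quad \tfrac12\le|q|\le2,\quad \tfrac14\le|\tilde s|\le3,\quad \tfrac1{12}|s|\le|z|\le|s|.\tag{2.8}$$

By Lemmas 2.2 and 2.3 both interpolants converge uniformly on $\partial D$. This proves that $S_N\to F$.

*Step 1: the contour.* For $z\in\partial D$ put $A=|z-1|$ and $B=|1+\lambda z|$, and define

$$H=\frac{A^2B^2}{A+B},\qquad \delta(z)=\frac{\overline{(z-1)(1+\lambda z)}}{A+B}\,\frac{pq}{|pq|},\qquad Z=ze^{-\epsilon\delta(z)}.$$

We set $H=\delta=0$ if $A=B=0$. Here $0<\epsilon\le\epsilon_0$, where $\epsilon_0$ is a small absolute constant.

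We have $|\delta|\le\min(A,B)\le2$ and $|Z-z|\le2\epsilon|z\delta|$. By (2.8), each of $z$, $z-1$, $1+\lambda z$, $p$ and $q$ changes by a factor $1+O(\epsilon)$ when $z$ is replaced by $Z$. So we may integrate along the curve described by $Z$, and Lemma 2.3 applies there.

By (H1),

$$\frac{\partial}{\partial\epsilon}\varphi(Z)=-\frac{H}{|pq|}(1+O(\epsilon)).$$

Since $|pq|\le24\rho|z|$, (H2) gives

$$|e^{n\varphi(Z)}|\le|e^{n\varphi(1)}|\exp\Big(-\frac{\epsilon\Lambda H}{48|z|}\Big).\tag{2.9}$$

The first factor of $\delta$ has Lipschitz constant at most $2$, and $|d(pq/|pq|)|\le2|dz|/|z|$ by (2.8). Therefore $|dZ|\le C|dz|$.

*Step 2: an integral.* We claim that

$$\int_{\partial D}|z|^{\mu-2}\exp\Big(-\frac{\epsilon\Lambda H}{96|z|}\Big)|dz|\le\frac{C\epsilon^{\mu-5/2}}{\Lambda^{1/3}+(|1+\lambda|\Lambda)^{1/2}}.\tag{2.10}$$

For $|z|\le\frac12$ we have $H\ge c$. As $\Lambda\ge\frac14$, the integrand is therefore at most $C\epsilon^{\mu-2}e^{-\epsilon\Lambda H/192}$ on all of $\partial D$.

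Let $\ell=\min(A,B)$. From $A+B\ge|1+\lambda|$ we get $H\ge\frac16\ell^2(|1+\lambda|+\ell)$. A convex curve meets a disk of radius $y$ in a set of length at most $2\pi y$, and $B\ge\frac12$ when $|\lambda|\le\frac12$. So the part of $\partial D$ where $\ell\le y$ has length at most $Cy$. The left-hand side of (2.10) is thus at most

$$C\epsilon^{\mu-2}\int_0^\infty e^{-c\epsilon\Lambda y^2(|1+\lambda|+y)}dy,$$

which proves the claim.

*Step 3: the remainder.* Put $e_1=T(s)^Nr_N(s)$ and $e_2=\tilde T(\tilde s)^N\tilde r_N(\tilde s)$, evaluated at $Z$. Then

$$s^\gamma\tilde s^{\gamma'}-(s^\gamma-e_1)(\tilde s^{\gamma'}-e_2)=e_1(\tilde s^{\gamma'}-e_2)+s^\gamma e_2 .$$

For small $\epsilon_0$, Lemma 2.2 gives $|\tilde T|\le0.95$, so $e_2$ is bounded. Lemma 2.3 and (2.8) now give

$$|F-S_N|\le C\rho^{\Re\alpha}\int_{\partial D}|z|^{\mu-2}\Big(\frac{|T|^N}{N^{\Re\gamma+1}}+\frac{|\tilde T|^N}{N^{\Re\gamma'+1}}\Big)|e^{n\varphi(Z)}|\,|dz|.\tag{2.11}$$

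First take $\epsilon=\epsilon_0$. By (2.3) and (H3),

$$|T|\le C|Z-1||Z-\bar u/u|\le CAB\le C\sqrt H.$$

The same holds for $\tilde T$, which vanishes identically on the contour if $v=0$. Also

$$H^{N/2}e^{-\epsilon_0\Lambda H/96}\le(CN/\Lambda)^{N/2}.$$

Together with (2.9) and (2.10), this gives the first bound in (2.7).

Next take $\epsilon=\epsilon_0N^{-1/2}$. With $s$ the value at $z$, Lemma 2.2 shows that at $Z$

$$|T|\le e^{-(\Re s+|s|^2)/160}(1+C\epsilon|s|)\le\exp\Big(-\frac1{320\rho}+C\epsilon^2\Big).$$

Since $|\tilde T|\le0.95$ and $\rho\ge\frac12$, the bracket in (2.11) is at most $CN^{-\Re\gamma-1}e^{-N/(320\rho)}$. By (2.10), the total power of $N$ is $-\Re\gamma-1+\frac54-\frac12\mu=-\tau$. This gives the second bound. $\square$

## 3. Expansions of Charlier polynomials in terms of gamma and Bessel functions

The Charlier polynomial $C_n^a(y)$ is $n!$ times the coefficient of $w^n$ in $e^{-aw}(1+w)^y$. Uniform expansions for large $n$, with Bessel functions near $x=1$, are given in [1] and [5]. We first bound the error of the series in [11, Theorem 3.1].

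For $x\ne1$ put $m=n(x-1)$ and $w_0=1/(x-1)$. Expanding $e^{-aw}$ at $w_0$ gives that series:

$$C_n^a(nx)=e^{a/(1-x)}\sum_{k\ge0}\frac{(-a)^k}{k!}\Phi_k,\qquad \Phi_k=\frac{n!}{2\pi i}\oint(w-w_0)^k(1+w)^{nx}\frac{dw}{w^{n+1}}.\tag{3.1}$$

Here $\Phi_0=(m+1)_n$, and

$$\Phi_k=\sum_{j\le\min(k,n)}\binom kj(-w_0)^{k-j}\frac{n!}{(n-j)!}\frac{\Phi_0}{(m+1)_j}.\tag{3.2}$$

Integration by parts gives, for $k\ge1$,

$$(m+k)\Phi_k=-[(k-1)(1+2w_0)+w_0]\Phi_{k-1}-(k-1)w_0(1+w_0)\Phi_{k-2}.\tag{3.3}$$

Let $d=\min(1,|m+1|,\dots,|m+n|)$, and put

$$\Lambda=n\min(|x-1|,|x-1|^3),\qquad E=|e^{a/(1-x)}\Phi_0|/d.$$

Thus $E$ is the modulus of the first term with its zeros removed. It is defined by continuity where $d=0$.

**Theorem 3.1.** *For all complex $a$ and $x\ne1$, and all $n\ge1$ and $N\ge0$, the remainder after $N$ terms of (3.1) is at most*

$$\sqrt2\,e^{b^2}\frac{b^N}{\sqrt{N!}}\,E,\qquad b=\frac{55|a|}{\sqrt\Lambda}.$$

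*Proof.* We first show that, for $0<d\le1$,

$$|(m+1)_j|\ge d\,(|m|/22)^j\quad\text{if }|m+i|\ge d\text{ for }1\le i\le j.\tag{3.4}$$

This is clear for $j\le|m|/2$. Otherwise arrange the factors by increasing modulus. The $(l+1)$-st has modulus at least $l/2$, so the product is at least

$$d\,(j-1)!\,2^{1-j}\ge d\,(j/4e)^j\ge d\,(|m|/8e)^j.$$

Put $W=\max(1,|w_0|)$, so that $\Lambda=|m|/W^2$, and let $h=k/|m|$. If $h\le\frac12$, then (3.3) gives

$$|\Phi_j|\le6hW|\Phi_{j-1}|+4hW^2|\Phi_{j-2}|\qquad(1\le j\le k).$$

By induction, $|\Phi_k|\le(6W\sqrt h)^k|\Phi_0|$. If $h>\frac12$, then (3.2), (3.4) and $n=|mw_0|$ give $|\Phi_k|\le(23W)^k|\Phi_0|/d$. In both cases

$$|\Phi_k|\le\big(33\sqrt{k/\Lambda}\big)^k|\Phi_0|/d.$$

Since $k^k\le e^kk!$, the $k$-th term of (3.1) is at most $Eb^k/\sqrt{k!}$. Finally, $(N+l)!\ge N!\,l!$, and $\sum_l b^l/\sqrt{l!}\le\sqrt2e^{b^2}$ by the Cauchy–Schwarz inequality. $\square$

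### 3.1. The transition point

Near $x=1$ we use Tricomi's convergent Bessel series [16], which is recalled in [11, §6]. The new point is that it is uniformly asymptotic although the order $m$ is unbounded and complex.

Let $\Re x\ge0$, and define $t$ and $A_k$ by

$$t^2=2a(nx+n+1),\qquad G(z)=e^{(nx+n+1)z}(1-z)^n(1+z)^{-nx-1}=\sum_kA_kz^k.$$

Hankel's integral for $1/\Gamma$, followed by the shift $s\to s+a/2$, gives

$$\frac{C_n^a(nx)}{\Gamma(nx+1)}=\frac1{2\pi i}\int_{-\infty}^{(0+)}e^s\frac{(s-a)^n}{s^{nx+1}}ds=\frac{e^{a/2}}{2\pi i}\int_{-\infty}^{(0+)}e^{s-t^2/4s}\,G\Big(\frac a{2s}\Big)\frac{ds}{s^{m+1}}.$$

On a path in $|s|\ge|a|$ we may integrate term by term, and for $a\neq0$ we obtain

$$C_n^a(nx)=\Gamma(nx+1)\,e^{a/2}(t/2)^{-m}\sum_{k\ge0}A_k(a/t)^kJ_{m+k}(t).\tag{3.5}$$

Put $M_\nu=\max(|J_\nu(t)|,|J_{\nu+1}(t)|)$. Call $\nu$ *regular* if its distance from the negative integers is at least $\frac14$. Let $\mathcal J=M_m$ if $m$ is regular. If instead $|m+l|<\frac14$ for a positive integer $l$, let

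$$\mathcal J=\max_{|\nu+l|=1/4}\sigma^{\Re(\nu-m)}M_\nu,\qquad\sigma=1+|m/t|.$$

**Theorem 3.2.** *Let $a$ lie in a compact subset of $\mathbb C\setminus\{0\}$. For all sufficiently large $n$, all $x$ with $\Re x\ge0$ and all $N\ge0$,*

$$\Big|\sum_{k\ge N}A_k(a/t)^kJ_{m+k}(t)\Big|\le C\,(Cn^{-1/6})^N\mathcal J .$$

*Proof.* We have $|t|\ge c\sqrt n$, and we may assume $|t|\ge1$. We use three standard identities [2, 10.6.1, 10.5.1, 10.9.26]:

$$J_{\nu-1}+J_{\nu+1}=\frac{2\nu}tJ_\nu,\qquad J_{\nu+1}J_{-\nu}+J_\nu J_{-\nu-1}=-\frac{2\sin\pi\nu}{\pi t},$$

$$J_\nu J_{-\nu}=\frac2\pi\int_0^{\pi/2}J_0(2t\cos\theta)\cos2\nu\theta\,d\theta .$$

We first prove that

$$|J_{\nu+1}|<|J_\nu|\quad\text{if $\nu$ is regular and }|\nu|\ge12|t|.\tag{3.6}$$

By the recurrence, $|J_{\nu+1}|\ge|J_\nu|$ and $|\nu+1|\ge2|t|$ imply $|J_{\nu+2}|\ge3|J_{\nu+1}|$. The sequence $J_{\nu+l}$ tends to zero as $l\to\infty$, and has no two consecutive zero terms. Hence $|J_{\nu+1}|<|J_\nu|$ whenever $|\nu+l|\ge2|t|$ for all $l\ge1$.

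In the remaining case of (3.6), $|\Im\nu|<2|t|$ and $\Re\nu\le-11|t|$. Suppose that $|J_{\nu+1}|\ge|J_\nu|$. Let $l$ be the largest integer with $\Re\nu+l\le-2|t|$, so that $l-1\ge7|t|$. The preceding paragraph and the recurrence give

$$|J_{\nu+l}|\ge3^{l-1}|J_{\nu+1}|,\qquad |J_{-\nu-l}|\ge3^{l-1}|J_{-\nu-1}|,\qquad |J_{-\nu}|\le|J_{-\nu-1}|.$$

Since $|\sin\pi\nu|\ge\frac12$, the second identity gives $|J_{\nu+1}J_{-\nu-1}|\ge1/(2\pi|t|)$. Therefore $|J_{\nu+l}J_{-\nu-l}|\ge e^{13|t|}$. The third identity bounds the same product by $e^{(2+2\pi)|t|}$. This contradiction proves (3.6).

From (3.6) and the recurrence,

$$M_\nu\le\frac{325|t|}{|t|+|\nu|}M_{\nu-1}$$

for every regular $\nu$. Multiplying these inequalities and using (3.4), we find for regular $m$

$$|J_{m+k}(t)|\le C\Big(\frac{C|t|}{|t|+|m|}\Big)^k\mathcal J .$$

For the other values of $m$, the same bound follows from the maximum principle, applied to $\nu\mapsto\sigma^{\nu-m}J_{\nu+k}(t)$.

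Finally,

$$\log G(z)=n\Big(2z+\log\frac{1-z}{1+z}\Big)+(m+1)\big(z-\log(1+z)\big)$$

is bounded on the circle $2|z|=(n^{1/3}+|m|^{1/2})^{-1}$. By Cauchy's inequality, the $k$-th term is at most

$$C\Big(C\,\frac{n^{1/3}+|m|^{1/2}}{n^{1/2}+|m|}\Big)^k\mathcal J\le C(Cn^{-1/6})^k\mathcal J .$$

Summation over $k\ge N$ completes the proof. $\square$

The regions of Theorems 3.1 and 3.2 overlap, and together they cover the complex plane.

## 4. Expansions of Laguerre polynomials in terms of Hermite polynomials

Uniform expansions of Laguerre polynomials in Airy or Bessel functions are given in [8] and [7]. The convergent series of [11] uses Hermite polynomials, but it diverges for $0<x<1$ (see Remark 6.2). We construct one that converges for all $x\ne0$.

### 4.1. Construction of the expansion

The substitution $w=1-1/p$ in the Cauchy integral of the generating function gives

$$L_n^{(\alpha)}(nx)=\frac1{2\pi i}\int^{(1+)}p^\alpha\Big(\frac{p\,e^{x(1-p)}}{p-1}\Big)^n\frac{dp}{p-1}.\tag{4.1}$$

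The saddle points are $p_0$ and $1-p_0$, where

$$p_0=\tfrac12+\tfrac12\sqrt{1-4/x},\qquad \Re p_0\ge\tfrac12 .$$

For $0<x<4$ either root may be taken. With $\rho=|p_0|$, the relation $p_0(1-p_0)=1/x$ gives

$$\max(\tfrac12,|x|^{-1/2})\le\rho\le1+|x|^{-1/2}.$$

Choose $\mu$ as in (2.5), put $\gamma=\alpha-\mu$, and write $c_k(s)T(s)^k=\sum_jb_{kj}s^j$ in the notation of §2.1. The numbers $b_{kj}$ depend only on $\gamma$ and $\kappa$. Substituting (2.4) for $p^\gamma$ in (4.1) leads to

$$L_n^{(\alpha)}(nx)=\sum_{k=0}^\infty\ \sum_{j=0}^{4k+3}b_{kj}\,\rho^{\gamma-j}L_n^{(\mu+j)}(nx).\tag{4.2}$$

All the polynomials on the right are generated by two Hermite polynomials. We start from

$$L_n^{(-1/2)}(y)=\frac{(-1)^nH_{2n}(\sqrt y)}{4^nn!},\qquad L_n^{(1/2)}(y)=\frac{(-1)^nH_{2n+1}(\sqrt y)}{2^{2n+1}n!\sqrt y},$$

and run the following recurrence in either direction:

$$yL_n^{(\nu+1)}(y)=(y+\nu)L_n^{(\nu)}(y)-(n+\nu)L_n^{(\nu-1)}(y).$$

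Put $\Lambda=n/\rho$ and

$$E=\frac{\rho^{\Re\alpha}\,\big|p_0e^{1/p_0}/(p_0-1)\big|^n}{\Lambda^{1/3}+(|2-1/p_0|\Lambda)^{1/2}}.$$

For $0<x\le4$ this is, up to bounded factors, the amplitude in the classical formulas [15, §8.22]. For example, it is comparable to $n^{-1/2}x^{-\Re\alpha/2-1/4}e^{nx/2}$ for $n^{-2}\le x\le3$, and to $n^{-1/3}e^{2n}$ at $x=4$.

**Theorem 4.1.** *Let $\alpha\in\mathbb C$. Expansion (4.2) converges for every complex $x\ne0$ and every $n\geq1$. If $|x|\ge n^{-2}$, the remainder after $N\ge1$ terms is at most*

$$CE\,\min\Big\{(CN/\Lambda)^{N/2},\ N^{-\tau}e^{-N/(320\rho)}\Big\}.$$

Thus, relative to $E$, the convergence is uniform in $n$ and $x$ on the whole region $|x|\ge n^{-2}$. It is geometric for $|x|\ge\delta$, at a rate independent of $n$. The expansion is uniformly asymptotic as $\Lambda\to\infty$, including at the turning point $x=4$ and for unbounded $x$.

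*Proof.* We apply Proposition 2.4 with $u=p_0-1$, $v=0$ and $p=1+uz$. The condition $|x|\ge n^{-2}$ implies $\Lambda\ge\frac12$. The phase is $\varphi=z/p_0+\log(p/(uz))$, and

$$z\varphi'=\frac z{p_0}-\frac1p=\frac{(z-1)(1+\lambda z)}p,\qquad\lambda=1-\frac1{p_0}.$$

This is (H1).

Put $\hat p=p/p_0=1+\lambda(z-1)$. Then $\varphi(z)-\varphi(1)=z-\hat p+\log(\hat p/z)$. Since $|\hat p-1|\le|z-1|$, we have $2\Re(z-\hat p)\le|z|^2-|\hat p|^2$. With $h(y)=y-\log y$, it follows that

$$2\Re(\varphi(z)-\varphi(1))\le h(|z|^2)-h(|\hat p|^2).$$

On $\partial D$ either $|z|=|\hat p|$ or $|z|=1$, and $h$ has its minimum at $1$. This proves (H2).

If $|\lambda|\le\frac12$, then (H3) is immediate. Otherwise we use that $\overline{p_0}$ is the mirror image of $1-p_0$ in the line $\Re p=\frac12$. For $z\in D$ this gives

$$|1+\lambda z|=\frac{|p-(1-p_0)|}\rho\ge\frac{|p-\overline{p_0}|}\rho=|\lambda|\,|z-\bar u/u|.\qquad\square$$

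### 4.2. Details on the origin

Uniform convergence extends to the whole plane if the coefficients are frozen in the small disk that was left out.

**Corollary 4.2.** *For $|x|<n^{-2}$, use in (4.2) the values of $b_{kj}$ and $\rho$ that belong to $x'=n^{-2}$. Then the remainder after $N$ terms is at most $Cn^{\Re\alpha}N^{-\tau}$.*

*Proof.* At $x'$ we have $\rho=n$, $\Lambda=1$ and $E\le Cn^{\Re\alpha}$. On the contours used for $x'$ we have $|p-1|\le2n$. The integrands for $x$ and $x'$ differ by the factor $e^{n(x-x')(1-p)}$, which is at most $e^4$ in modulus. So (2.11) and its consequences remain valid. $\square$

## 5. Expansions of Jacobi polynomials in terms of Chebyshev polynomials

Factorial series for Jacobi polynomials with computable error bounds were given by Nemes [13], who extended work of Hahn. On $x=\cos\theta$ he proves convergence for $\pi/3<\theta<2\pi/3$, and he also gives a restricted region of convergence in the complex plane. Huang, Lin, Wang and Wong [9] bound the errors of the expansions in powers of $1/n$ for real $x\ne\pm1$. The series of [11] is shown there to converge on $(-1,1)$. We treat all complex $x\ne\pm1$. Because $P_n^{(\alpha,\beta)}(-x)=(-1)^nP_n^{(\beta,\alpha)}(x)$, we may assume $\Re x\ge0$.

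### 5.1. Construction of the expansion

We start from [15, (4.4.6)]:

$$P_n^{(\alpha,\beta)}(x)=\frac1{2\pi i}\int^{(x+)}p^\alpha q^\beta\Big(\frac{t^2-1}{2(t-x)}\Big)^n\frac{dt}{t-x},\qquad p=\frac{1-t}{1-x},\quad q=\frac{1+t}{1+x}.$$

Write $x=\frac12(\zeta+1/\zeta)$ with $|\zeta|\ge1$, and put $t=x+(\zeta-x)z$. Then $p=1+uz$ and $q=1+vz$, where

$$u=\frac1v=\frac{\zeta+1}{\zeta-1},\qquad u^2=\frac{x+1}{x-1},\qquad \Re u\ge0,\qquad|u|\ge1.$$

The phase is given by $e^\varphi=(\zeta-x)pq/(2z)$, and $e^{\varphi(1)}=\zeta$. The number $\rho=|1+u|$ is comparable to $\max(1,|1-x|^{-1/2})$.

Choose $\mu$ as in (2.5). Since $q$ is linear in $p$, we can write

$$I_N(p;1+u,\alpha-\mu)\,I_N(q;1+v,\beta+\tfrac12)=\sum_{j<8N}B_{Nj}\,p^j,$$

with coefficients that do not depend on $n$. The sums (2.6) become

$$S_N=\sum_{j<8N}B_{Nj}\,P_n^{(\mu+j,-1/2)}(x).\tag{5.1}$$

The polynomials $Y_\nu=P_n^{(\nu,-1/2)}(x)$ are generated by two Chebyshev polynomials. With $x=\cos\theta$,

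$$Y_{-1/2}=\frac1{4^n}\binom{2n}n\cos n\theta,\qquad Y_{1/2}=\frac1{4^n}\binom{2n}n\frac{\sin(n+\frac12)\theta}{\sin\frac12\theta},$$

and integration by parts gives

$$(1-x)(n+\nu+\tfrac12)Y_{\nu+1}=[2\nu+(1-x)(2n+\nu+\tfrac12)]Y_\nu-2(n+\nu)Y_{\nu-1}.$$

Put $\Lambda=n/\rho$ and $E=\rho^{\Re\alpha}|\zeta|^n\Lambda^{-1/2}$. For $0\le x<1$ this is the amplitude in Darboux's formula, up to bounded factors.

**Theorem 5.1.** *Let $\alpha,\beta\in\mathbb C$, $\Re x\ge0$ and $x\ne1$. For every $n\geq1$, the sums (5.1) converge to $P_n^{(\alpha,\beta)}(x)$. If $|1-x|\ge1/(4n^2)$, then for all $N\ge1$*

$$|P_n^{(\alpha,\beta)}(x)-S_N|\le CE\,\min\Big\{(CN/\Lambda)^{N/2},\ N^{-\tau}e^{-N/(320\rho)}\Big\}.$$

*Proof.* The condition on $x$ gives $|u|\le3n$, so $\Lambda\ge\frac14$. From $uv=1$ we obtain $z\varphi'=(z^2-1)/(pq)$, which is (H1) with $\lambda=1$.

Put $w=u/(1+u)$. Then

$$\hat p=p/p_0=1+w(z-1),\qquad \hat q=q/q_0=1+(1-w)(z-1).$$

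Since $\Re u\ge0$, we have $|w|^2+|1-w|^2\le1$, and hence

$$|\hat p|^2+|\hat q|^2\le1+|z|^2.$$

It follows that $|\hat p\hat q|\le|z|$ in each of the cases $|z|=1$, $|z|=|\hat p|$ and $|z|=|\hat q|$. As $e^{\varphi(z)-\varphi(1)}=\hat p\hat q/z$, this is (H2).

For $z\in D$ we have $|z||1+u|\le|1+uz|$. Squaring gives

$$\Re(uz)\ge-\tfrac12(1-|z|^2)\ge-|1+z|.$$

Therefore $\Re u\le(|u|+1)|1+z|$, and

$$|1+\bar v/v|=|1+\bar u/u|=\frac{2\Re u}{|u|}\le4|1+z|.$$

The triangle inequality gives (H3), and Proposition 2.4 applies. $\square$

### 5.2. Details on the endpoints

**Corollary 5.2.** *For $|1-x|<1/(4n^2)$, form (5.1) with the interpolant in $p$ from Corollary 4.2, and with the first $N$ Taylor terms of $q^{\beta+1/2}$ at $q=1$. Then the error is at most $Cn^{\Re\alpha}N^{-\tau}$.*

*Proof.* On the contours of Corollary 4.2,

$$|q-1|=\frac{|p-1||1-x|}{|1+x|}\le\frac2{7n}.$$

So the Taylor remainder is $O(2^{-N})$. Moreover, $e^{n\varphi}=\big(\frac12(1+x)q\big)^n\big(p/(p-1)\big)^n$ differs from the exponential factor in (4.1) at $x'=n^{-2}$ by a bounded factor. Step 3 in the proof of Proposition 2.4 therefore applies. $\square$

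## 6. Sharpness of the ranges

Fix an integer $r\ge0$. We consider the approximants

$$\sum_{j=0}^rb_j\frac{n!}{(n-j)!}\frac{\Phi_0}{(m+1)_j},\qquad \sum_{|j|\le r}b_jL_n^{(j+1/2)}(nx),\qquad \sum_{|j|\le r}b_jP_n^{(j+1/2,-1/2)}(x)\tag{6.1}$$

to $C_n^a(nx)$, $L_n^{(\alpha)}(nx)$ and $P_n^{(\alpha,\beta)}(x)$, respectively. The $b_j$ may be arbitrary functions of $x$ and the parameters, but do not depend on $n$. These classes contain the partial sums of (3.1) and (4.2), the sums (5.1), and the partial sums of the three main expansions of [11].

**Theorem 6.1.** *Let $a\ne0$, $\alpha\notin\frac12+\mathbb Z$ and $0<\Lambda_1<\Lambda_2$. Let $x\downarrow1$, $x\downarrow0$ or $x\uparrow1$ in the three cases, respectively. There is a $c>0$ such that, for every $x$ close enough to its limit and every choice of the $b_j$, the error of (6.1) is at least $cE$ for some $n$ with $\Lambda_1<\Lambda<\Lambda_2$.*

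These $n$ tend to infinity. So the condition $\Lambda\to\infty$ cannot be replaced by $n\to\infty$ together with a lower bound on $\Lambda$, whatever the coefficients and the number of terms.

*Proof.* For $L\in(\Lambda_1,\Lambda_2)$, choose $n=n(x,L)$ so that $\Lambda\to L$.

In the Laguerre case $\rho=x^{-1/2}$. In the Jacobi case $\rho=1/\sin\frac12\theta$, where $x=\cos\theta$. In both cases $E\le C\rho^{\Re\alpha}$, and the Mehler–Heine formulas [15, §8.1] give

$$\rho^{-\nu}L_n^{(\nu)}(nx)\to J_\nu(2L),\qquad \rho^{-\nu}P_n^{(\nu,\beta)}(x)\to J_\nu(2L).$$

These hold for complex parameters, by termwise passage to the limit in the explicit sums. The functions $J_\alpha(2L)$ and $J_{j+1/2}(2L)$, $|j|\le r$, are linearly independent, since their series at $L=0$ have different leading exponents.

In the Charlier case $m=\Lambda w_0^2\to\infty$. By (3.3), $\Phi_k/\Phi_0\to\phi_k$, where $\phi_0=1$, $\phi_1=0$ and $\phi_k=-(k-1)\phi_{k-2}/L$. Theorem 3.1 allows summation of these limits, and so

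$$\frac{C_n^a(nx)}{e^{a/(1-x)}\Phi_0}\to e^{-a^2/(2L)}.$$

After the same division, every approximant is a combination of the functions $\Lambda^{-j}m^r/(m+1)_r$, $0\le j\le r$, with coefficients independent of $n$. These functions tend to $L^{-j}$. Again the limit functions are linearly independent.

In each case, choose as many points $L_i$ as there are limit functions, such that the matrix of their values is invertible. For $x$ close to its limit, the matrix of the normalized functions at the degrees $n(x,L_i)$ has a uniformly bounded inverse. The vector of normalized errors is the image under this matrix of a vector with one component equal to $1$. Its norm is therefore bounded below. $\square$

**Remark 6.2.** The Laguerre series of [11] diverges for $0<x<1$, for every $n\ge1$ and $\alpha\notin\{\frac12,-\frac12,-\frac32,\dots\}$. It arises from (2.2) with $f=(1-w)^{1/2-\alpha}$ and $T=(1-w)^2+xw$. Write $c_k=A_k+B_kw$, and deform $\mathcal C$ into a loop around $[1,\infty)$. Since $T$ increases there and $T(1)=T'(1)=x$, Watson's lemma for loop integrals gives

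$$B_k\sim\frac{x^{-k-1}k^{\alpha-3/2}}{\Gamma(\alpha-\frac12)},\qquad A_k\sim(x-1)B_k .$$

The Cauchy integrals multiplying $A_k$ and $B_k$ are polynomials in $k$ of exact degrees $n$ and $n-1$. Hence the terms grow like $x^{-k}$ times a power of $k$.

**Remark 6.3.** The coefficients in (4.2) involve $\overline{p_0}$ and $|p_0|$, so they are not analytic in $x$. This is unavoidable when $\alpha\notin\frac12+\mathbb Z$. Suppose that the Laguerre approximant in (6.1) has coefficients analytic in $\mathbb C\setminus\{0\}$ and is asymptotic to $L_n^{(\alpha)}(nx)$ for each $x<0$. The saddle point method applied to (4.1) then gives

$$p^{\alpha-1/2}=\sum_jb_j\Big(\frac1{p(1-p)}\Big)p^j\qquad(p>1).$$

The right-hand side is single-valued in $\mathbb C\setminus\{0,1\}$, and the left-hand side is not.

Theorem 6.1 concerns the range of validity only. Where $\Lambda$ is bounded, the uniform rate proved in Theorems 4.1 and 5.1 is $N^{-\tau}$, with $\tau$ arbitrarily large. We have not determined the best possible rate there.
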